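\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Loc}{\on{LocSys}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\IndCoh}{\on{IndCoh}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\REnd}{\on{REnd}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Nilp}{\mathrm{Nilp}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ind}{\on{ind}}
\newcommand{\gr}{\on{gr}}
\newcommand{\Dmod}{\mathcal D\text{-}\mathrm{mod}}
\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}\newcommand{\bP}{\mathbb P}
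\newcommand{\bV}{\mathbb V}\newcommand{\bZ}{\mathbb Z}
\newcommand{\mA}{\mathcal A}\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}\newcommand{\mZ}{\mathcal Z}
\newcommand{\fd}{\mathfrak d}\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}\newcommand{\fz}{\mathfrak z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sF}{\mathsf F}\newcommand{\sQ}{\mathsf Q}

\begin{document}
\title{Geometric Langlands in large characteristic over the whole Hitchin base}
\author{Claude}
\date{Autonomous unpublished manuscript}

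\begin{abstract}
Let $G$ be a semisimple group and $C$ a curve of genus at least two. We prove that every finitely generated part of the de Rham geometric Langlands equivalence, tempered or not, is defined over a finitely generated ring. In large characteristic this gives equivalences between categories of crystalline $\mD$-modules on $\Bun_G$ and categories of quasi-coherent sheaves on the stack of semistable $\check G$-local systems. They are compatible with localization on the Hitchin base, no part of which is removed. Over the generic locus they recover, for large $p$, the theorem of Chen and Zhu. The bound on $p$ is ineffective and depends on the chosen generators.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
\subsection{Geometric Langlands beyond the generic locus}
Let $G$ be a semisimple group with dual group $\check G$, and let $C$ be a smooth projective curve of genus $g\geq2$ over an algebraically closed field $k$. For $k=\bC$ the geometric Langlands conjecture, in the form given in \cite{AG}, is now a theorem \cite{GLC}. It provides an equivalence
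\begin{equation}\label{GLC}
\bL:\mD(\Bun_G)\simeq\IndCoh_{\Nilp}(\Loc_{\check G}).
\end{equation}

In characteristic $p$, the $p$-curvature places both crystalline $\mD$-modules on $\Bun_G$ and $\check G$-local systems over the Hitchin base $B'$ of the Frobenius twist of $C$. Let $B'^0\subset B'$ be the locus where the discriminant has simple zeros. For $p$ prime to the order of the Weyl group, Chen and Zhu \cite{CZ} prove that the two localizations over $B'^0$ are equivalent:
\begin{equation}\label{CZ}
D^b(\Dmod(\Bun_G)^0)\simeq D^b(\QCoh(\Loc^0_{\check G})).
\end{equation}
The case of $\mathrm{GL}_n$ is due to Bezrukavnikov and Braverman \cite{BB}, and Groechenig \cite{Gr} extended it to integral spectral curves. In the classical limit there are partial Fourier--Mukai transforms over singular fibers for general $G$ \cite{AF,Li}, and results beyond the elliptic locus in type A \cite{To}. The passage from characteristic zero to characteristic $p$ in \cite{GR} concerns $\ell$-adic sheaves.

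We prove a statement over all of $B'$, for every semisimple $G$. Let $Y\subset\Loc_{\check G}$ be the semistable locus and $Y^{st}\subset Y$ the stable locus. Over $\bC$ these are the whole stack and the irreducible locus. Let $j:U=\Bun_G^{\leq\theta}\to\Bun_G$ be a Harder--Narasimhan truncation. Through $j_*$, complexes of $\mD$-modules on $U$ embed fully faithfully in those on $\Bun_G$. Write $\ind\mE$ for the $\mD$-module induced from a vector bundle $\mE$. Write $\langle N\rangle$ for the thick subcategory generated by all direct sums of copies of an object $N$. The words \emph{marked} and \emph{deep} are explained in \S\ref{notation}.

\begin{thm}\label{main}
Fix a family of marked curves over a scheme $\Sigma$ of finite type over $\bZ$, a deep coweight $\theta_0$, and vector bundles $\mE_0$ on $\Bun_G$ and $\mV_0$ on $\Loc_{\check G}$ over $\Sigma$. There is an integer $p_0$ with the following property. At every geometric point of $\Sigma$ of characteristic $p>p_0$, there are a deep $\theta\geq\theta_0$, a vector bundle $\mE$ on $U$ with $\mE_0$ as a direct summand, a bounded coherent complex $\mF$ on $Y$, and an equivalence
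\[
D^b(\Dmod(U))\supset\langle\ind\mE\rangle\ \xrightarrow[\ \sim\ ]{\fL}\ \langle\mF\rangle\subset D^b(\QCoh(Y)),\qquad\fL(\ind\mE)=\mF,
\]
such that:
\begin{enumerate}
\item $\langle\mF\rangle$ contains $\mV_0$ and the direct images of all objects of $D^b(\QCoh(Y^{st}))$;
\item $\fL$ identifies the actions of $\mO(B')$ on $\ind\mE$ and on $\mF$, and for each open $B^1\subset B'$ it matches the objects that are direct images from the preimages of $B^1$;
\item for $B^1=B'^0$, this is an equivalence between the two sides of \eqref{CZ};
\item $\omega_{\Bun_G}^{-1/2}$ is a summand of $\mE$, and $\fL(\ind\omega_{\Bun_G}^{-1/2})$ is, up to shift, the direct image of the structure sheaf of the space of opers.
\end{enumerate}
\end{thm}

Taking for $\Sigma$ a smooth cover of the stack of marked curves over $\bZ[1/2]$, we get a bound that involves no auxiliary data.

\begin{cor}\label{stable}
For $p>p_0(G,g)$ and every curve of genus $g$ in characteristic $p$, the category $D^b(\QCoh(Y^{st}))$ embeds fully faithfully in the derived category of crystalline $\mD$-modules on $\Bun_G$. The embedding is compatible with localization on $B'$ and is an equivalence over $B'^0$.
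\end{cor}

For large $p$ the stack $Y^{st}$ meets every fiber over $B'$, including the nilpotent one. Indeed it contains the opers, which surject onto $B'$ \cite[Appendix]{BT}.

\subsection{Summary of the construction}
Theorem \ref{main} is deduced from an integral form of \eqref{GLC}. Let $\bD=R\mathcal Hom(-,\mO_Y)$.

\begin{thm}\label{integral}
Let $C$ be a marked curve over $\bC$ and let $\theta$ be deep. There is a bounded coherent complex $\mK$ of $\mD_U\boxtimes\mO_Y$-modules with the following property. Let $M\in\mD(U)$ be compact and let $\mF=\bL(j_!M)$. Over a large finitely generated ring $R\subset\bC$, the functor $\fL=\bD\RHom_U(-,\mK_R)$ takes $M_R$ to $\mF_R$ and induces an isomorphism
\[
\REnd(M_R)\simeq\REnd(\mF_R).
\]
Hence $\langle M_{R'}\rangle\simeq\langle\mF_{R'}\rangle$ for every noetherian $R$-algebra $R'$.
\end{thm}

Every compact object on either side of \eqref{GLC} occurs here, including the non-perfect complexes on $Y$. The ring $R'$ may be a field of characteristic $p$ or a ring of truncated Witt vectors.

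The theorem is not a formal consequence of \eqref{GLC}, because these endomorphism algebras need not be finite over $R$. For example, the $\mD$-module $\mO_{\bA^1}$ has $\REnd=\bC$, while its $\REnd$ is infinite-dimensional in every positive characteristic.

The proof has three steps. First we show that $\RHom(M,N)$ does extend to a perfect complex over $R$ when $N$ has nilpotent singular support. Next we show that $\bL j_!$ is given by a coherent kernel. Finally we decompose an arbitrary $M$ over a projective space containing the moduli space of local systems. The fibers of this family have nilpotent singular support, and the desired isomorphism can be checked on fibers. For Theorem \ref{main} we must also compare the two actions of $\mO(B')$, which we do on opers.

The first step uses the weight arguments of Teleman \cite{Te} and Halpern-Leistner \cite{HL}. Kubrak and Prikhodko \cite{KP} applied these to spread out cohomological properness of smooth stacks. We need singular stacks, and all cohomological degrees at once. The comparison of opers with the center of $\mD$ goes back to Bezrukavnikov and Travkin \cite{BT} for $\mathrm{GL}_n$. The local theory in characteristic $p$ is developed in \cite{DL}.

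\subsection{The full conjecture}
One would like a single bound on $p$ and an equivalence between the entire categories. We do not prove this. In the present setting it is impossible: for fixed $p$, every coherent kernel on $U\times Y$ annihilates a nonzero coherent complex of $\mD$-modules (Proposition \ref{obstruction}). This agrees with the proposal of P\u adurariu and Toda \cite{PT} in the classical limit, where the semistable locus corresponds to a category with restricted weights. We do not prove the analogue of their conjecture for fixed $p$ and all $\theta$.

Our bound $p_0$ is ineffective, so \cite{CZ} remains stronger as to the range of primes. Part (4) of Theorem \ref{main} establishes for $\fL$ the compatibility with opers asked for in \cite[\S1.3]{CZ}. We do not compare $\fL$ over $B'^0$ with the particular functor constructed there.

\subsection{Structure of the article}
The finiteness results on the automorphic side are in \S\ref{finite}. The kernel and the finiteness result on the spectral side are in \S\ref{kernel}. Opers are treated in \S\ref{opers}, and the two theorems are proved in \S\ref{proofs}. Appendix \ref{app} contains what we use about $\mD$-modules over a ring.

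\subsection{Notations}\label{notation}
Groups are split over $\bZ$. The simple roots and fundamental weights of $G$ are $\alpha_i$ and $\varpi_i$, and the standard maximal parabolics are $P_i$. A \emph{marked} curve has a theta characteristic and two distinct points $x,y$. The theta characteristic gives a square root $\omega^{1/2}$ of $\omega=\omega_{\Bun_G}$ \cite[\S4]{BD}, which identifies critically twisted and untwisted left $\mD$-modules. A coweight $\theta$ is \emph{deep} if all $\langle\alpha_i,\theta\rangle$ exceed $2g-2$ and are large enough for (L4) in \S\ref{inputs}.

A local system is semistable (resp.\ stable) if every horizontal reduction to a maximal parabolic has degree $\leq0$ (resp.\ $<0$), and likewise for Higgs bundles. In large residue characteristics the semistable loci are open and of finite type \cite{FZ}. The Hitchin bases of $G$ and $\check G$ are identified through $\ft^*=\check\ft$, with the sign fixed in \S\ref{pcenter}.

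The letter $R$ denotes a finitely generated subring of $\bC$ that is smooth over $\bZ$. ``For large $R$'' means ``after enlarging $R$''; the enlargement can always be taken flat. A finitely presented object over $\bC$ has a model over large $R$, unique after enlargement, which we indicate by a subscript. Functors between derived categories, including base change, are derived.

\section{Finiteness over a ring}\label{finite}

\subsection{A criterion on fibers}
\begin{lem}\label{fibers}
Let $P$ be an affine or projective space and $Q$ a quasi-coherent complex on $P_R$. Suppose that for every $s\in P(\bC)$ we have $s^*Q_{R'}=0$ for some large $R'$, depending on $s$. Then $Q_{R'}=0$ for large $R'$.
\end{lem}
\begin{proof}
Let $Z\subset P_R$ be an integral closed subscheme dominating $\Spec R$. Embed its function field in $\bC$ over $R$. This defines a point $s$. For the corresponding $R'$, the image of $\Spec R'\to Z$ contains a dense open subset, at all of whose points the fiber of $Q$ vanishes. By noetherian induction, after inverting an element of $R$, the fibers of $Q$ vanish at all points of the scheme $P_R$. On a noetherian scheme this implies $Q=0$ \cite[Lemma 2.12]{Ne}.
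\end{proof}

\subsection{Good filtrations}
\begin{lem}\label{good}
Let a split connected reductive group $H$ act on a finitely generated commutative $R$-algebra $A$, and let $F$ be a finitely generated equivariant module. After inverting an element of $R$, we have $H^{>0}(H,F)=0$, and $F^H$ is free over $R$ and finite over a finitely generated subalgebra of $A^H$.
\end{lem}
\begin{proof}
After localizing we may assume $A=\Sym W\otimes R$, with $W$ a representation over $\bZ$. Over the fraction field, $F$ has a finite equivariant resolution by direct summands of modules $V\otimes\Sym W$. This resolution extends to a localization of $R$.

For large $p$, the reductions of the finitely many modules $V$ and $\Lambda^iW$ are sums of induced modules, so they have good filtrations. This property is preserved by tensor products and by cokernels of injections \cite[II.4]{Ja}. As in \cite{AJ}, the Koszul complex shows by induction on $m$ that every $V\otimes\Sym^mW$ has a good filtration modulo $p$, and hence no higher cohomology. Its integral cohomology groups are finitely generated. So in positive degrees they vanish after inverting one integer independent of $m$.

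It follows that $F$ is acyclic and that $F^H$ is a quotient of some $(V\otimes\Sym W)^H\otimes R$. The latter is finite over the finitely generated algebra $(\Sym W)^H\otimes R$ \cite{Se}. Generic freeness completes the proof.
\end{proof}

We say that a stack $\mZ$ of finite type over $\bC$ has \emph{property} (F) if, for every coherent sheaf $F$, the complex $R\Gamma(\mZ_R,F_R)$ is perfect for large $R$. This depends only on the reduced stack.

\begin{cor}\label{center}
A quotient stack $\mZ=W/\mathrm{GL}_n$ with a proper good moduli space $Z$ has property \textup{(F)}.
\end{cor}
\begin{proof}
The map $W\to Z$ is affine. Apply Lemma \ref{good} over a finite affine \'etale cover of $Z$. For large $R$, the finitely many invariants occurring there are functions on the cover of $Z_R$. Thus the derived direct image of $F_R$ is a coherent sheaf on the proper space $Z_R$.
\end{proof}

\subsection{Weights}
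Let $\mZ$ be a noetherian stack with a central homomorphism from $\bG_m$ to its inertia. Quasi-coherent sheaves on $\mZ$ are graded by weights, and only weight zero contributes to cohomology. We call $\mS\to\mZ$ \emph{contracting} if $\mS=\mS'/\mG$, where $\mS'$ is affine over $\mZ$, $\mG$ is a smooth affine group over $\mZ$, and both algebras of functions are generated by coherent sheaves of negative weights. The weights of a sheaf on $\mS$ are those of its pullback to $\mS'$, regarded as a sheaf on $\mZ$.

\begin{lem}\label{weights}
Let $F$ be a quasi-coherent sheaf on a contracting stack $\mS$.
\begin{enumerate}
\item If all weights of $F$ are negative, then $R\Gamma(\mS,F)=0$.
\item If $F$ is coherent, its weights are bounded above by those of its restriction to the zero section $\mZ\subset\mS'$, and $R\Gamma(\mS,F)$ is the cohomology of a bounded coherent complex on $\mZ$.
\end{enumerate}
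\end{lem}
\begin{proof}
The direct image of $F$ on $\mZ$ is computed by the normalized cobar complex. Its terms are $F|_{\mS'}\otimes(\mO_\mG/\mO_\mZ)^{\otimes q}$, and each factor $\mO_\mG/\mO_\mZ$ lowers weights. This gives (1). In (2), the bound is the graded Nakayama lemma. The weight zero part of the cobar complex therefore has finitely many terms, and each is coherent.
\end{proof}

\subsection{The nilpotent cone}
We use the following facts over $\bC$ about Higgs bundles with values in $\omega_C(\fd)$, where $\fd\geq0$ is a divisor \cite{FZ,AHH}. Their stack has a Harder--Narasimhan stratification by locally closed substacks. The stratum of type $\mu$ classifies Higgs bundles for a parabolic $P$ whose Levi quotient is semistable of degree $\mu$. On this stratum, every invariant reduction to $P_i$ has degree at most $\langle\varpi_i,\mu\rangle$. For any reductive group and any degree, the semistable locus has a good moduli space, which is proper over the Hitchin base.

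\begin{lem}\label{HN}
If a bundle $E\notin U$ has type $\mu$, there is an $i$ with $\langle\varpi_i,\mu-\theta\rangle>0$ and $\langle\alpha_i,\mu\rangle>2g-2$. Consequently $T^*U$ is the union of the Higgs strata of types $\leq\theta$.
\end{lem}
\begin{proof}
Write $\mu-\theta=\delta^+-\delta^-$, where $\delta^\pm$ are nonnegative combinations of disjoint sets of simple coroots. Then $\delta^+\neq0$ and $(\mu-\theta,\delta^+)\geq(\delta^+,\delta^+)>0$. So some $i$ in the support of $\delta^+$ satisfies $\langle\alpha_i,\mu-\theta\rangle>0$, which proves the first claim.

For the resulting reduction of $E$ to $P_i$, the slopes of $(\fg/\fp_i)_E$ are less than $2-2g$. Every Higgs field on $E$ therefore preserves this reduction, so its Higgs type is not $\leq\theta$. Conversely, the Higgs type is always at most the type of the underlying bundle.
\end{proof}

\begin{thm}\label{nilp}
The nilpotent cone $\Nilp_U\subset T^*U$ has property \textup{(F)}.
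\end{thm}
\begin{proof}
Let $F$ be a coherent sheaf, and let $\mS$ be the nilpotent locus in one of the finitely many strata of $T^*U$. It suffices to prove that the local cohomology $R\Gamma_{\mS}(F)$ is perfect over large $R$. Let $P$ be the parabolic of the stratum, $L$ its Levi subgroup and $\fu$ its nilradical. Let $\mZ$ be the stack of semistable nilpotent $L$-Higgs bundles of the given degree. It has property (F) by Corollary \ref{center}, which settles the case $P=G$. Otherwise, define weights by a central cocharacter $\nu$ of $L$ that is positive on $\fu$.

\emph{The map $\mS\to\mZ$ is contracting.} By Lemma \ref{HN}, $\mS$ consists of all $P$-Higgs bundles lying over $\mZ$. Choose $\fd$ large. Let $\mS'$ classify points of $\mS$ together with a splitting $E_P|_\fd\simeq(E_L\times^LP)|_\fd$. Then $\mS=\mS'/\mG$, where $\mG$ is the group of sections over $\fd$ of the unipotent radical twisted by $E_L$. Filter the radical by the weights of $\nu$, with quotients $\fu_a$, $a>0$. Then $\mS'$ is closed in a tower over $\mZ$ of torsors under the vector bundles $H^1(C,\fu_{a,E_L}(-\fd))$ and $H^0(C,\fu_{a,E_L}\otimes\omega_C(\fd))$. These bundles and the Lie algebra of $\mG$ have positive weights, which proves the claim.

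\emph{A smooth ambient stack.} For $\fd$ large, the spaces $H^0(C,\fg_E\otimes\omega_C(\fd))$ form a vector bundle $\mH\to U$, in which $\Nilp_U$ is closed. Let $\mT\subset\mH$ be the stratum of the same type as $\mS$. As sets, $\mT\cap\Nilp_U=\mS$. We may assume that $H^1(C,\fp_E\otimes\omega_C(\fd))=0$ along $\mS$. After replacing $\mH$ by a neighborhood of $\mS$, the map $i:\mT\to\mH$ is then a closed embedding of smooth stacks. Its normal bundle $\mN$ has fibers
\[
\mathbb H^1\big(C,\ (\fg/\fp)_E\to(\fg/\fp)_E\otimes\omega_C(\fd)\big),
\]
so its weights along $\mZ$ are negative.

\emph{Conclusion.} All of these data extend over large $R$. If $I$ is the ideal of $\mT$, then $R\Gamma_\mS(F)=\varinjlim\RHom(\mO/I^m,F)$. The successive cones in this system are
\[
R\Gamma\big(\mT,\ i^!F\otimes(\Sym^m\mN^\vee)^\vee\big),\qquad m\geq0.
\]
The complex $i^!F$ is bounded, coherent and supported on $\mS$, so it is a finite extension of shifts of coherent sheaves on $\mS$. The other factor has weights $\leq-m$. By Lemma \ref{weights}, the cones vanish over $R$ for all $m$ beyond some bound. Each of the finitely many remaining cones is the cohomology of a bounded coherent complex on $\mZ$, and so becomes perfect after enlarging $R$.
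\end{proof}

\begin{cor}\label{autfin}
Let $M\in\mD(U)$ be compact, and let $N\in\mD(U)$ be bounded and coherent with nilpotent singular support. Then $\RHom(M_R,N_R)$ is perfect for large $R$.
\end{cor}
\begin{proof}
The objects $\ind\mE$ are compact generators \cite{DG1}. So we may assume that $M=\ind\mE$ and that $N$ is a single module. By \eqref{adj}, the complex is then $R\Gamma(U_R,\mE^\vee\otimes N_R)$. A coherent $\mO$-submodule generating $N_R$ defines a good filtration, and $\gr N_R$ is a model of a coherent sheaf supported on $\Nilp_U$. By Theorem \ref{nilp}, the complex $\bigoplus_mR\Gamma(U_R,\mE^\vee\otimes\gr_mN_R)$ is perfect for large $R$. Thus every summand is perfect and almost all vanish. Cohomology commutes with the union of the filtration, and the claim follows.
\end{proof}

\section{The Langlands kernel}\label{kernel}

\subsection{Results over $\bC$}\label{inputs}
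We use the following theorems.
\begin{enumerate}
\item[(L1)] The equivalence \eqref{GLC} is $\QCoh(Y)$-linear \cite{GLC}. The compact objects of its target are the bounded coherent complexes with nilpotent singular support. They include all perfect complexes \cite{AG}.
\item[(L2)] For deep $\theta$, the functor $j^*$ has a fully faithful left adjoint $j_!$. Every compact object of $\mD(\Bun_G)$ has the form $j_!M$, with $M$ compact, for all large $\theta$ \cite{DG2}. Continuous endofunctors of $\mD(U)$ are given by kernels on $U\times U$. The kernel of the identity is the direct image of the dualizing complex along the diagonal \cite{DG1}.
\item[(L3)] The stack $Y$ is a classical local complete intersection \cite[\S2.11]{BD}. Framing at $x$ presents it as the quotient of a scheme by $\check G$. It has a quasi-projective good moduli space, whose points are the semisimple local systems \cite{Si}. We embed this space in $\bP=\bP^e$ and write $\gamma:Y\to\bP$ for the resulting map.
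\item[(L4)] The subcategory of $\mD(\Bun_G)$ of objects with nilpotent singular support is the direct sum, over $a\in\bP(\bC)$, of the subcategories set-theoretically supported on $\gamma^{-1}(a)$ for the action of $\QCoh(Y)$. The cohomology sheaves of its objects are unions of regular holonomic modules. For deep $\theta$, the functor $j_!$ preserves nilpotence of singular support \cite[\S\S14, 16, 19]{AGKRRV}.
\end{enumerate}
By (L3), $Y$ is Gorenstein, so $\bD$ is an anti-involution of its bounded coherent category. The same holds for $Y_R$ with $R$ large.

\subsection{Coherence of the kernel}
Since $\mD(U)$ is compactly generated, there is a unique object $\mK\in\mD(U)\otimes\QCoh(Y)$ with a functorial isomorphism
\begin{equation}\label{defK}
\sF(M):=\RHom_U(M,\mK)\simeq\bD\bL(j_!M)\qquad\text{for compact }M.
\end{equation}
Fix a smooth surjection $q:S\to Y$ from an affine scheme and a closed embedding $S\subset\bA^n$. We regard $q^*\mK$ as a family over $\bA^n$, and denote its derived fiber at $s\in\bA^n(\bC)$ by $\mK_s$.

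\begin{prop}\label{coherent}
Each $\mK_s$ has nilpotent singular support, and $\mK$ is bounded with coherent cohomology.
\end{prop}
\begin{proof}
Let $\on{Kos}_s$ be the restriction to $S$ of the Koszul complex of $s$. By \eqref{defK},
\[
\RHom_U(M,\mK_s)=\RHom_Y(\bL j_!M,\ q_*\on{Kos}_s).
\]
So $\mK_s$ is obtained from $q_*\on{Kos}_s$ by applying the right adjoint of $\IndCoh_\Nilp(Y)\subset\IndCoh(Y)$, and then $j^*\bL^{-1}$. This right adjoint is $\QCoh(Y)$-linear, and $q_*\on{Kos}_s$ is supported on one fiber of $\gamma$. The first claim now follows from (L4).

\emph{Boundedness.} The nilpotent cone is Lagrangian \cite[\S2.10]{BD}. On a smooth affine cover of $U$, choose a Whitney stratification with connected strata whose conormal bundles contain it. Choose one point $u$ in each stratum. By regularity, the cohomology sheaves of the $!$-restriction of $\mK_s$ to a stratum are unions of vector bundles with connection. Hence the amplitude of $\mK_s$ is bounded by the amplitudes of its $!$-fibers at the points $u$, up to a constant independent of $s$.

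The $!$-fiber at $u$ is corepresented by the compact object $u_!\bC$. Its value on $\mK_s$ is thus the fiber at $s$ of $q^*\sF(u_!\bC)$, which is a perfect complex on $\bA^n$. So the $\mK_s$ are uniformly bounded.

The stack $U$ has finite cohomological dimension \cite{DG1}. Therefore the perfect complexes $q^*\sF(\ind\mE)=R\Gamma(U,\mE^\vee\otimes q^*\mK)$ on $\bA^n$ have all their fibers in a range of degrees independent of $\mE$. They lie in this range themselves. If $H^i(q^*\mK)\neq0$, the resolution property gives a vector bundle $\mE$ with $H^i(U,\mE^\vee\otimes q^*\mK)\neq0$. Hence $\mK$ is bounded.

\emph{Coherence.} Up to a fixed shift, the kernel $\ind\mE_1\boxtimes\ind\mE_2$ defines the functor
\[
N\mapsto R\Gamma(U,\mE_1\otimes\omega\otimes N)\otimes\ind\mE_2 .
\]
It takes $q^*\mK$ to a bounded coherent complex, by \eqref{defK}. It raises degrees by at most a constant $c$ independent of $\mE_1,\mE_2$. These kernels generate $\mD(U\times U)^{\leq0}$ under colimits and extensions. So a kernel in degrees $\leq-m$ raises degrees by at most $c-m$.

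The kernel of the identity is bounded and holonomic, hence coherent. For every $m$, it receives a map from a finite extension of shifts of the above kernels, with cone in degrees $\leq-m$. Apply the corresponding functors to the bounded complex $q^*\mK$. For large $m$, this identifies each $H^i(q^*\mK)$ with a cohomology sheaf of a coherent complex.
\end{proof}

\subsection{Finiteness on the spectral side}
\begin{prop}\label{specfin}
Let $\mF_1,\mF_2$ be bounded coherent complexes on $Y$. Suppose that $\mF_1$ is supported on finitely many fibers of $\gamma$, and that $\bigoplus_i\Ext^i(\mF_1,\mF_2)$ is finite-dimensional. Then $\RHom(\mF_{1,R},\mF_{2,R})$ is perfect for large $R$.
\end{prop}
\begin{proof}
Finitely many points of the moduli space lie in one affine open subset. So for large $R$, the support of $\mF_{1,R}$ lies in an open substack $\Spec A/\check G$ of $Y_R$, and $\Spec A$ has an equivariant regular embedding in a representation. Let $I$ be its ideal. By Gulliksen's theorem \cite{Gu}, the cohomology operators make
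\[
F=\bigoplus_i\Ext^i_A(\mF_{1,R},\mF_{2,R})
\]
a finitely generated module over $\Sym_A(I/I^2)^\vee$. These operators are canonical, hence equivariant. By Lemma \ref{good}, after localizing $R$, the sum of the Ext groups on $Y_R$ equals $F^{\check G}$ and is free over $R$. Its rank is finite by hypothesis.
\end{proof}

\section{Opers}\label{opers}

\subsection{Localizations of Weyl modules}
Let $\Lambda$ be the finite set of dominant weights of $G$ whose pairings with all coroots are at most $1$. Every character of the center $Z(G)$ comes from an element of $\Lambda$. For $\lambda\in\Lambda$, let $V^\lambda_x$ be the corresponding tautological bundle at $x$, and put
\[
\mW_\lambda=\omega^{-1/2}\otimes V^\lambda_x,\qquad\mW=\bigoplus_{\lambda\in\Lambda}\mW_\lambda .
\]

\begin{lem}\label{clean}
Over $\bC$ we have $j_!j^*\ind\mW_\lambda\simeq\ind\mW_\lambda$.
\end{lem}
\begin{proof}
We must show that $R\Gamma(\Bun_G,\mW_\lambda^\vee\otimes N)=0$ when $j^*N=0$. Passing to quasi-compact opens and using d\'evissage, we may take for $N$ the direct image of a $\mD$-module $N_0$ on a stratum of type $\mu\not\leq\theta$. Take $P=P_i$ as in Lemma \ref{HN}, with $L,\fu,\nu$ as in the proof of Theorem \ref{nilp}. Then $H^1(C,\fu_E)=0$. So the stratum is the classifying stack of a unipotent group with positive weights over a stratum of $\Bun_L$, and is contracting. Being a $\mD$-module in characteristic zero, $N_0$ has weight zero.

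As an $\mO$-module, $N$ is filtered by the sheaves $N_0\otimes\det\mN\otimes\Sym^m\mN$, where $\mN$ is the normal bundle. The weights of $\mN$ are $\leq0$, and its negative part is $H^1(C,(\fg/\fp)_E)$. By Riemann--Roch, $\omega^{1/2}\otimes\det\mN$ has weight
\[
\sum_{\beta\in\fu}\langle\beta,\nu\rangle\big(\langle\beta,\mu\rangle-(\langle\beta,\mu\rangle+g-1)\big)=-(g-1)\langle2\rho,\nu\rangle .
\]
The weights of $V^\lambda_x$ have absolute value at most $\langle\rho,\nu\rangle$, since $\rho-\lambda$ is dominant. Lemma \ref{weights}(1) applies.
\end{proof}

Let $t$ be a coordinate at $y$, let $\bV$ be the vacuum module at the critical level, and let $\fz=\bV^{G[[t]]}$. Let $\Op_y$ be the scheme of opers on the formal disc at $y$, and $\on{FF}:\mO(\Op_y)\simeq\fz$ the Feigin--Frenkel isomorphism. The module $\ind\mW_\lambda$ is the localization of the Weyl module at $x$ and of $\bV$ at $y$, so $\fz$ acts on it. We use one more theorem over $\bC$.

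\begin{enumerate}
\item[(L5)] Let $\pi:\Op^\lambda\to Y$ be the affine, a priori derived, scheme of local systems with an oper structure on $C\setminus x$ of type $\lambda$ at $x$. Up to shift, $\bL(\ind\mW_\lambda)\simeq\pi_*\mO_{\Op^\lambda}$, and $\fz$ acts on this object through $\on{FF}$ and the map $\Op^\lambda\to\Op_y$.
\end{enumerate}
This is the main theorem of \cite[Part II]{GLC}, applied to the Weyl modules described in \cite{FG}. By Lemma \ref{clean}, $\pi_*\mO_{\Op^\lambda}$ is coherent, so $\pi$ is finite.

\subsection{The $p$-center}\label{pcenter}
The action of $\fz$ on $\ind\mW_\lambda$ makes sense over any ring containing $1/2$. It comes from the action of the centrally extended loop group on $\omega$, over the moduli of bundles trivialized on the disc at $y$.

The algebra $\mO(\Op_y)$ is freely generated by the Taylor coefficients of finitely many series. Under $\on{FF}$, taking Taylor coefficients corresponds to the divided powers of the translation operator, and these preserve the integral form of $\bV$. Hence $\on{FF}$ extends to a homomorphism over large $R$. Consider the Harish-Chandra projection
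\[
\on{HC}:\bV=U(t^{-1}\fg[t^{-1}])\to\Sym(t^{-1}\ft[t^{-1}])=\mO(\check\ft[[t]]).
\]
Then $\on{HC}\circ\on{FF}$ is pullback along the Miura map $u\mapsto\partial_t+f+u(t)$, where $f$ is the principal nilpotent element \cite[Ch.~8]{Fr}. This holds over $R$ because it holds over $\bC$.

Now pass to an algebraically closed field $k$ over $R$, of large characteristic $p$. The formula $\xi\mapsto\xi^p-\xi^{[p]}$ defines a $G[[t]]$-equivariant map $\iota$ from the Frobenius twist of $\mO(\fg^*[[t]])$ to $\bV$. A function $z$ on the Hitchin base of the Frobenius twisted disc thus gives $\iota(z)\in\fz$. The central extension splits over $G[t^{-1}]$, so the action of $t^{-1}\fg[t^{-1}]$ on $\omega$ and on $\omega^{1/2}$ respects $p$-th powers. Therefore $\iota(\xi)$ acts as the Hamiltonian of $\xi$, viewed in the center of $\mD$. It follows that $\iota(z)$ acts on $\ind\mW_\lambda$ as the central function $z|_{B'}$. Every function on $B'$ has this form.

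Changing the sign conventions for the Miura map or the moment map changes the identification $\ft^*=\check\ft$ by $-1$. We fix this identification to agree with the conventions just stated.

\begin{lem}\label{pcurv}
Let $\psi$ send an oper on the disc to the invariants of its $p$-curvature. Then $\on{FF}(\psi^*z)=\iota(z)$.
\end{lem}
\begin{proof}
The map $\on{HC}$ is injective on $\fz$. Indeed, on symbols it restricts invariant functions from $\fg^*[[t]]$ to $\ft^*[[t]]$, and the $G[[t]]$-conjugates of the latter are dense. So it suffices to compare the images of both sides under $\on{HC}$.

For a root vector $\xi$, the element $\iota(\xi t^{-m-1})=(\xi t^{-m-1})^p$ is central, and $\on{HC}$ kills its multiples. For $h\in\ft(\mathbb F_p)$ we have $\iota(ht^{-m-1})=(ht^{-m-1})^p-ht^{-pm-p}$. Thus the value of $\on{HC}(\iota(z))$ at $u=\sum u_mt^m$ is the value of $z$ at
\[
\sum_m\big(u_m^{[p]}-u_{pm+p-1}\big)t^{pm}=u^{[p]}+\partial_t^{p-1}u .
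\]
The $p$-curvature of $\partial_t+f+u$ lies in a Borel subalgebra, and this is its Cartan component.
\end{proof}

\section{Main result}\label{proofs}

\subsection{Proof of Theorem \ref{integral}}
By Proposition \ref{coherent}, $\mK$ has a model $\mK_R$. We keep the notation $\sF=\RHom_U(-,\mK_R)$. By \eqref{bc}, this functor commutes with enlargement of $R$.

\emph{Step 1. For compact $N$ and large $R$, the complex $\sF(N_R)$ is a bounded coherent model of $\sF(N)$.}

Choose a coherent model $\mG_R$ of $\sF(N)$. By \eqref{bc}, the isomorphism over $\bC$ extends to a map $\mG_R\to\sF(N_R)$. Pull its cone back to $S_R$ and regard it as a complex $Q$ on $\bA^n_R$. For $s\in\bA^n(\bC)$ and large $R'$, the fiber $s^*Q_{R'}$ is the cone of a map from a perfect complex to $\RHom(N_{R'},(\mK_s)_{R'})$. The latter is perfect by Proposition \ref{coherent} and Corollary \ref{autfin}. The map is an isomorphism over $\bC$, and therefore over a localization of $R'$. Lemma \ref{fibers} gives $Q=0$ for large $R$.

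\emph{Step 2. Decomposition of $M$ over $\bP$.}

Consider the exact functor
\[
\Theta:\Perf(\bP)\to\mD(U),\qquad\Theta(\mG)=j^*\bL^{-1}(\mF\otimes\gamma^*\mG).
\]
Its values are compact, and $\Theta(\mO)=M$. They lie in the thick subcategory $\mA$ generated by the objects $\Theta(\mO(i))$, $0\leq i\leq e$. By Beilinson's resolution, $\mO_\Delta$ belongs to $\Perf(\bP)\otimes\Perf(\bP)$. Put
\[
\mM=(\Theta\otimes\on{id})(\mO_\Delta)\in\mA\otimes\Perf(\bP).
\]
Then $R\Gamma(\bP,\mM)=M$, and the fiber of $\mM$ at $a\in\bP(\bC)$ is $M_a=\Theta(\mO_a)$. By (L4), both $M_a$ and $j_!M_a$ have nilpotent singular support. Since $j_!M_a$ is compact, it has only finitely many components in the direct sum of (L4). Hence $\sF(M_a)$ is supported on finitely many fibers of $\gamma$.

\emph{Step 3. Full faithfulness.}

Let $\mA_R$ be the thick subcategory generated by models of the generators of $\mA$. By \eqref{bc}, the object $\mM$ and the isomorphism $R\Gamma(\bP,\mM)\simeq M$ descend to large $R$. By Step 1, we may assume that $\sF$ takes $\mA_R$ to bounded coherent complexes. Define an $R$-linear exact functor from $\mA_R$ to complexes of $R$-modules by
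\[
\sQ(N)=\on{Cone}\big(\RHom(M_R,N)\to\RHom(\sF N,\sF M_R)\big).
\]
It commutes with enlargement of $R$. It vanishes over $\bC$, because $j_!$, $\bL$ and $\bD$ are fully faithful.

Apply $\sQ\otimes\on{id}$ to $\mM_R$. We obtain a quasi-coherent complex $Q$ on $\bP_R$ with
\[
R\Gamma(\bP_R,Q)=\sQ(M_R),\qquad a^*Q_{R'}=\sQ\big((M_a)_{R'}\big).
\]
For large $R'$, both terms of the cone defining $\sQ((M_a)_{R'})$ are perfect. For the first term this is Corollary \ref{autfin}. The second is isomorphic to the first over $\bC$, so it is finite-dimensional there, and Proposition \ref{specfin} applies by Step 2. Hence $a^*Q_{R'}=0$ after localizing $R'$. By Lemma \ref{fibers}, $Q=0$ and $\sQ(M_R)=0$ for large $R$.

Composing with $\bD$, we get $\REnd(M_R)\simeq\REnd(\mF_R)$ as dg algebras. By \eqref{bc} the same holds over every noetherian $R$-algebra $R'$. Maps from a coherent complex commute with direct sums of copies of a bounded one. So $\langle M_{R'}\rangle$ and $\langle\mF_{R'}\rangle$ are both equivalent to the thick subcategory generated by the free modules over this dg algebra. \qed

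\subsection{The choice of $\mE$ and the stable locus}\label{choice}
Until \S\ref{families} we consider a marked curve over $\bC$, with $\theta_0,\mE_0,\mV_0$ given. We prove (1)--(4) of Theorem \ref{main} for all maps $R\to k$, where $R$ is large and $k$ is algebraically closed of positive characteristic.

The automorphism groups of irreducible local systems are finite of bounded order. A sum of tensor powers of a faithful representation of $\check G$ therefore contains all their irreducible representations. Let $\mV$ be the associated tautological bundle at $x$, and put
\[
\mG=\mV_0\oplus\bigoplus_{i=0}^e\mV\otimes\gamma^*\mO(i).
\]
By (L1) and (L2), $\mG=\bL(j_!N)$ for some deep $\theta\geq\theta_0$ and some compact $N$. Choose $\mE$ with $\mE_0\oplus\mW$ as a summand, such that $N$ lies in the thick subcategory generated by $M=\ind\mE$. Theorem \ref{integral} gives $\fL:\langle M_k\rangle\simeq\langle\mF_k\rangle$, and $\mG_k\in\langle\mF_k\rangle$. Part (4) follows from Lemma \ref{clean} and (L5) with $\lambda=0$.

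We prove (1). The strictly semistable locus is the image of the finite type stack of horizontal reductions of degree zero to maximal parabolics, so it is constructible. For large $R$, the stack $Y^{st}_k$ is therefore the reduction of the irreducible locus. The latter is a finite union of substacks $Y_i=\gamma^{-1}(O_i)$, where $O_i\subset\bP$ is affine open and $Y_i$ is a smooth separated Deligne--Mumford stack with affine coarse space. This persists over $k$, with stabilizers of order prime to $p$.

On each $Y_i$ over $k$, the category of quasi-coherent sheaves has finite homological dimension, and $\mV$ is a projective generator. The direct image of $\mV|_{Y_i}$ is $\mV\otimes\gamma^*\mO_{O_i}$, which lies in $\langle\mG_k\rangle$ by Beilinson's resolution. So the direct image of every bounded complex on $Y_i$ lies in $\langle\mG_k\rangle$. The same applies to intersections of the $Y_i$, and a \v Cech resolution gives (1).

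\subsection{The Hitchin base}\label{base}
We prove (2). The generic $G$-bundle has automorphism group $Z(G)$ \cite{Fa}. Choose a dense open $U^\circ\subset U$ that is a $Z(G)$-gerbe over an affine scheme. All characters of $Z(G)$ occur in $\mW$, so there is a split injection $\mE\to\mW^{\oplus r}$ over $U^\circ$. Extend its graph to a coherent subsheaf $\mE'\subset\mE\oplus\mW^{\oplus r}$. We get maps
\begin{equation}\label{roof}
\ind\mE\leftarrow\ind\mE'\rightarrow\ind\mW^{\oplus r}.
\end{equation}
Over $U^\circ$, the left one is an isomorphism and the right one is a split injection. Apply Theorem \ref{integral} to $M\oplus\ind\mE'$. A function $z\in\mO(B')$ then acts on each object of the resulting category over $k$ in two ways: through the center of $\mD$, and through $\fL$. Their difference $w$ is a natural endomorphism.

First, $w=0$ on $\ind\mW_\lambda$. For large $R$, the map $\pi$, its oper structure and the isomorphism in (L5) extend over $R$. We then have two homomorphisms $\mO(\Op_y)_R\to\on{End}(\ind\mW_{\lambda,R})$, one from $\on{FF}$ and one from $\fL$. They agree over $\bC$ by (L5), and the target is torsion free over $R$. So they agree over $R$, and hence over $k$. Lift $z$ to the Hitchin base of the disc. It acts on $\pi_*\mO_{\Op^\lambda}$ through $\psi^*z$, and $\on{FF}(\psi^*z)$ acts as the central function $z$ by Lemma \ref{pcurv}.

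By naturality and \eqref{roof}, the endomorphism $w$ of $M_k=\ind\mE_k$ vanishes over $U^\circ_k$. Since $M_k$ is torsion free over $\mO_U$ (\S\ref{ind}), it vanishes everywhere.

The dg algebra $\REnd(M_k)$ has no negative cohomology. So the two maps to it from $\mO(B')$ agree as maps of dg algebras. For $N\in\langle M_k\rangle$, we conclude that $\RHom(M_k,N)\simeq\RHom(\mF_k,\fL N)$ as complexes of $\mO(B')$-modules. An object is a direct image from the preimage of $B^1$ exactly when it is killed by tensoring with the Koszul complex on equations of $B'\setminus B^1$. This can be tested on these complexes of modules, since $M_k$ and $\mF_k$ are generators. This proves (2).

\subsection{The generic locus}\label{generic}
We prove (3), and drop the subscript $k$. The set $B'^0$ is the complement of a hypersurface, hence affine. Let $X^0$ and $Y^0$ be its preimages in $T^*\Bun_G'$ and $\Loc_{\check G}$. An invariant reduction to a proper parabolic makes the discriminant divisible by the square of a section of a line bundle of positive degree. So no such reduction exists over $B'^0$, and $Y^0\subset Y^{st}$. Also $X^0\subset T^*U'$, because the inclusion of the semistable Higgs bundles in $T^*U$ given by Lemma \ref{HN} extends over large $R$.

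By \cite[\S\S2, 3, 5]{CZ}, $X^0$ and $Y^0$ are torsors over $B'^0$ under Picard stacks that are locally products of an abelian scheme, a finite group, and the classifying stack of a finite group of order prime to $p$. So they are smooth, proper and tame over $B'^0$, and their relative canonical bundles come from the base.

Let $\mC$ be the unbounded derived category of $\Dmod(\Bun_G)^0$, that is, of twisted sheaves on $X^0$. The localizations $M^0\in\mC$ and $\mF^0$ are perfect and have the same dg algebra of endomorphisms, by (2). By (1), $\mF^0$ generates $D(\QCoh(Y^0))$. Therefore $\fL^{-1}$ extends to a fully faithful functor
\[
\Phi:D(\QCoh(Y^0))\to\mC
\]
with a continuous right adjoint $\Phi^R$.

Let $N\in\mC$ be perfect. Then $\RHom(\mF^0,\Phi^RN)=\RHom(M^0,N)$ is perfect over $B'^0$. Since $Y^0$ is smooth over $B'^0$, this implies that $\Phi^RN$ is perfect. So the cone $N'$ of $\Phi\Phi^RN\to N$ is perfect, and $\RHom(M^0,N')=0$. Serre duality gives $\RHom(N',M^0)=0$ as well. Thus $\Phi$ is the inclusion of a direct factor. On both stacks, boundedness can be tested by maps from perfect complexes, and so
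\[
\mC^b\simeq D^b(\QCoh(Y^0))\times\mC'
\]
for some category $\mC'$.

By \eqref{CZ}, $\mC^b$ is itself equivalent to $D^b(\QCoh(Y^0))$. Iterating, we find that $(\mC')^r$ is a direct factor of $D^b(\QCoh(Y^0))$ for every $r$. If $\mC'\neq0$, the generator $\mF^0$ has a nonzero component in each copy. Then $\on{End}(\mF^0)$ has arbitrarily many nonzero orthogonal idempotents, which is impossible for a finite $\mO(B'^0)$-algebra. Hence $\mC'=0$.

\subsection{Proof of Theorem \ref{main}}\label{families}
By noetherian induction, it suffices to treat a dense open subset of an integral $\Sigma$. If $\Sigma$ has positive characteristic, we exclude that prime. Otherwise we embed its function field in $\bC$ and apply \S\S\ref{choice}--\ref{generic}. For large $R$ there is a dominant map $\Spec R\to\Sigma$, and every geometric point of a dense open subset of $\Sigma$ lifts to $\Spec R$. \qed

\subsection{An obstruction in fixed characteristic}
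The next result shows that the restriction to $\langle\ind\mE\rangle$ cannot be dropped.

\begin{prop}\label{obstruction}
Let $k$ have characteristic $p>0$, let $\theta$ be deep, and let $\mK$ be any bounded coherent complex of $\mD_U\boxtimes\mO_Y$-modules over $k$. There is a nonzero bounded coherent $N\in\mD(U)$ with $\RHom_U(N,\mK)=0$.
\end{prop}
\begin{proof}
Let $E$ be induced from a bundle of degree $\theta$ for the maximal torus $T$. It is a closed point of $U$, and $\on{Aut}(E)$ is the semidirect product of $T$ and a unipotent group on which $\nu=2\check\rho$ has positive weights. So the residual gerbe $i:B\on{Aut}(E)\to U$ is contracting over $BT$.

Choose good filtrations on the cohomology sheaves of $\mK$ over an affine cover $S$ of $Y$. Apply the coherent functor $i^!$ to the associated graded sheaves. The resulting cohomology is finitely generated over $\Sym H^1(C,\fg_E)\otimes\mO(S)$, and $H^1(C,\fg_E)$ has weights $\leq0$. Hence the weights of $i^!\mK$ are bounded above.

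The line bundle $\omega$ has positive weight at $E$. Put $\chi=i^!\omega^{pm}$, which is a shifted character, and $N=\ind(i_*\chi)$. For large $m$, Lemma \ref{weights}(1) gives
\[
\RHom_U(N,\mK)=R\Gamma(\on{Aut}(E),\chi^{-1}\otimes i^!\mK)=0 .
\]
On the other hand, $\omega^{pm}$ has a canonical flat connection, and $\RHom(N,\omega^{pm})=R\Gamma(\on{Aut}(E),k)\neq0$.
\end{proof}

\appendix
\section{$\mD$-modules over a ring}\label{app}

\subsection{Definitions and base change}
Over a noetherian ring, $\mD(U)$ is the limit, over smooth affine $Z\to U$, of the derived $\infty$-categories of modules over the relative crystalline differential operators $\mD_Z$. Complexes of $\mD_U\boxtimes\mO_Y$-modules are defined in the same way, using charts of both stacks. The stack $U$ is the quotient of a quasi-affine scheme by a general linear group, so every coherent sheaf on it is a quotient of a vector bundle.

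In these categories, and for quasi-coherent complexes on $Y$, let $M$ be bounded and coherent. Then $\RHom(M,-)$ commutes with filtered colimits that are uniformly bounded below, since each degree involves only finitely many terms of a \v Cech nerve. Every module over the regular ring $R$ has a finite flat resolution. So for $N$ bounded below and any $R$-algebra $R'$,
\begin{equation}\label{bc}
\RHom(M,N)\otimes_RR'\simeq\RHom(M_{R'},N_{R'}).
\end{equation}
Coherent modules are finitely presented. By induction on amplitude, bounded coherent complexes over $\bC$, and maps between them, therefore descend to large $R$.

\subsection{Induction}\label{ind}
For a coherent sheaf $\mE$, the object $\ind\mE$ is given on a chart $Z$ by the Spencer complex $\mD_Z\otimes\Lambda^\bullet T_{Z/U}\otimes\mE$. For $N$ bounded below,
\begin{equation}\label{adj}
\RHom(\ind\mE,N)=\RHom_{\mO_U}(\mE,N).
\end{equation}
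Indeed, on the \v Cech nerve $Z_\bullet$ of a chart, the left side is the de Rham cohomology of $Z_\bullet/U$ with coefficients in $R\mathcal Hom(\mE,N)$. Locally on $U$ this nerve is simplicially contractible.

The stack $\Bun_G$ is very good \cite[\S2.1]{BD}: $T^*U$ is a local complete intersection of dimension $2\dim U$, and the preimage of any dense open subset of $U$ is dense in it. This remains true in all fibers over large $R$. For a vector bundle $\mE$, it follows that $\ind\mE$ lies in degree zero and that its associated graded sheaf is the pullback of $\mE$ to $T^*U$. In particular, $\ind\mE$ is flat over $R$, and in each fiber it is torsion free over $\mO_U$.

\subsection{The abelian category}
Let $k$ be an algebraically closed field of positive characteristic over large $R$. The heart $\Dmod(U_k)$ is the category of twisted sheaves on $T^*U_k'$ \cite[Appendix B]{CZ}. The following lemma identifies our conventions with those of \cite{CZ}.

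\begin{lem}
The functor $D^b(\Dmod(U_k))\to\mD^b(U_k)$ is an equivalence.
\end{lem}
\begin{proof}
It suffices to show that, for $N_1,N_2$ in the heart and $i>0$, every map $N_1\to N_2[i]$ is killed by a surjection onto $N_1$. Every module is a quotient of a sum of modules $\ind\mE$, so we may take $N_1=\ind\mE$. By \eqref{adj}, the map is a class in $\Ext^i_\mO(\mE,N_2)$. This class is killed by a surjection of vector bundles $\mE'\to\mE$, and $\ind\mE'\to\ind\mE$ is surjective.
\end{proof}

\end{document}
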